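\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Optimal approximation for many projections]
{Optimal uniform normal approximation for an increasing number of functional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

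\begin{abstract}
Fremdt, Horv\'ath, Kokoszka and Steinebach showed that the partial sum processes of the first $d$ standardized principal component scores of $N$ random curves can be approximated, uniformly in time and over the components, by independent Wiener processes, provided $d$ grows very slowly with $N$. We obtain the optimal form of this approximation. If $p>2$ and $1/p+1/q=1/2$, the $p$th moment of the uniform error is at most $C_pN^{1-p/2}E|\bxi|_q^p$, where $\bxi$ is the vector of scores. The constant does not depend on $d$, there is no logarithmic factor, and $q$ cannot be increased.

Under a third moment assumption the error is of order $N^{-1/6}\lambda_d^{-1/2}$, where $\lambda_d$ is the $d$th eigenvalue. If the scores have bounded fourth moments, it is of order $(d/N)^{1/4}$, whatever the eigenvalues. Both rates, and the range $d=o(N)$, are best possible. The results follow from a dimension--free version of Sakhanenko's inequality for the maximum norm. We also approximate the partial sums of the estimated scores, with no assumption on the spacing of the eigenvalues, and apply this to change--point detection.
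\end{abstract}

\maketitle

\section{\bf Introduction}\label{s:intro}

Principal component analysis reduces a sample of curves $X_1,\ldots,X_N$ to an $N\times d$ array of scores, and many test statistics for functional data are built from partial sums of the columns of this array. When the number $d$ of functional principal components (FPC's) grows with $N$, a natural way to find the distribution of such a statistic is to replace all $d$ partial sum processes at once by independent Wiener processes. This paper determines how accurately, and for how large $d$, this can be done. We summarize the results first and then relate them to earlier work.

Let $\xi_{i,j}$ be the $j$th score of the centered curve $Z_i=X_i-EX_i$, standardized to have unit variance, and let $\lambda_j$ be the $j$th eigenvalue of the covariance operator. The quantity of interest is
\begin{equation}\label{delta}
\Delta_N=\max_{1\le j\le d}\,\sup_{0\le x\le1}\Big|N^{-1/2}\sum_{i=1}^{\lfloor Nx\rfloor}\xi_{i,j}-W_{j,N}(x)\Big|,
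\end{equation}
where $W_{1,N},\ldots,W_{d,N}$ are suitably constructed independent Wiener processes. For independent identically distributed curves with $E\|Z_1\|^3<\infty$, Theorem 2.1 of \citet{fhks} gives the bound
\begin{equation}\label{old}
P\{\Delta_N\ge N^{-1/80}\}\le c_*N^{-1/80}\Big\{d^{1/12}\Big(\sum_{j=1}^d\lambda_j^{-1}\Big)^{1/8}+\sum_{j=1}^d\lambda_j^{-3/2}\Big\}.
\end{equation}
(We cite the arXiv version. The threshold printed there, $N^{1/2-1/80}$, corresponds to the unnormalized sums.) We show that, with an absolute constant $C$, one can achieve either of
\begin{equation}\label{new}
E\Delta_N^3\le \frac{C\,E\|Z_1\|^3}{N^{1/2}\lambda_d^{3/2}},\qquad\qquad
E\Delta_N^4\le \frac CN\sum_{j=1}^dE\xi_{1,j}^4 ,
\end{equation}
and that neither bound can be improved in general. The first uses only the assumptions behind \eqref{old}. The second does not involve the eigenvalues. Under the condition $\sup_jE\xi_{1,j}^4<\infty$, which is customary in functional data analysis, see e.g.\ \citet{hall}, it allows any $d=o(N)$. Both are cases of a single inequality valid for all moments $p>2$.

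For $d=1$ the optimal rates are due to \citet{kmt}, and the corresponding moment inequality to \citet{sakh}. \citet{einmahl} treated fixed $d$. \citet{zaitsev} and \citet{gz} made the dependence on $d$ explicit, with large powers of $d$ in the bounds. Much better dependence on the dimension was reached by \citet{mies}, at the price of a slower rate in $N$. The closest result for partial sums known to us is Theorem 2.3 of \citet{fang}. For scores with bounded fourth moments it gives the error $O((d^3/N)^{1/4}\log N)$, compared with $O((d/N)^{1/4})$ in \eqref{new}. These results use the Euclidean norm, in which even a single sum cannot in general be approximated unless $d=o(N^{1/2})$, see \citet{zhai}.

The maximum norm is covered by the couplings of \citet{cmu}, which concern the single time point $x=1$. There they give the first rate in \eqref{new} up to slowly growing factors. For bounded scores their Gaussian bounds need $d=o(N^{1/2})$, or $d=o(N^{2/3})$ if all third moments vanish. Central limit theorems over rectangles, such as those of \citet{cck}, allow far larger $d$, but they compare probabilities and do not make $\Delta_N$ small.

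Our proof starts from a martingale embedding, as in \citet{emz}; see also \citet{chatterjee} for a related coupling through Stein kernels. The new element is that the Brownian motion driving the Gaussian approximation is rotated continuously, so as to favor the coordinates in which the error is currently largest. These coordinates are identified by a barrier function of the type introduced by \citet{bss}. Such functions were interpreted as regularized maxima by \citet{alo}, and were used by \citet{pv} to prove the discrepancy theorem of \citet{spencer}. The exponent $q$ in our inequality agrees with the $\ell_q$ version of Spencer's theorem due to \citet{rr}. We also use a formula of \citet{fc} and a chaining argument for quadratic processes of the kind found in \citet{gr}.

Section~\ref{s:approx} contains the approximation and the matching lower bounds. Section~\ref{s:cp} deals with estimated scores and the change--point problem. The proofs are given in three appendices.

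\section{\bf Uniform normal approximation}\label{s:approx}

The observations are random elements of $L^2[0,1]$, with inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, of the form
\[
X_i(t)=\mu(t)+Z_i(t),\qquad 1\le i\le N.
\]

\begin{assumption}\label{as-1}
The $Z_i$ are independent and identically distributed, $EZ_1=0$ and $E\|Z_1\|^2<\infty$.
\end{assumption}

Denote by $\lambda_1\ge\lambda_2\ge\ldots$ the eigenvalues of ${\mathfrak c}(t,s)=EZ_1(t)Z_1(s)$, and by $v_1,v_2,\ldots$ corresponding orthonormal eigenfunctions. Ties among the eigenvalues are allowed.

\begin{assumption}\label{as-2}
$\lambda_d>0$.
\end{assumption}

The vectors
\[
\bxi_i=(\xi_{i,1},\ldots,\xi_{i,d})^\top,\qquad \xi_{i,j}=\lambda_j^{-1/2}\la Z_i,v_j\ra,
\]
have mean zero and identity covariance matrix. Their coordinates may depend on each other in any way. We write $|\cdot|_s$ for the $\ell_s$ norm of a vector and $|\cdot|=|\cdot|_2$. Throughout the paper
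\[
2<p<\infty,\qquad \frac1p+\frac1q=\frac12,
\]
and $C_p$ depends on $p$ only. The probability space is enlarged whenever a construction requires it.

\begin{theorem}\label{main}
Suppose Assumptions \ref{as-1} and \ref{as-2} hold. For every $p>2$ and all $N,d\ge1$ there are independent Wiener processes $W_{1,N},\ldots,W_{d,N}$ such that the error \eqref{delta} satisfies
\begin{equation}\label{e:main}
E\Delta_N^p\le C_p\,N^{1-p/2}\,E|\bxi_1|_q^p .
\end{equation}
\end{theorem}

Bessel's inequality gives $|\bxi_1|_q\le|\bxi_1|\le\lambda_d^{-1/2}\|Z_1\|$. If $p\le4$, then $q\ge p$ and $|\bxi_1|_q\le|\bxi_1|_p$. This proves the following corollary, which contains \eqref{new}.

\begin{corollary}\label{cor}
The Wiener processes of Theorem \ref{main} satisfy
\begin{align}
E\Delta_N^p&\le C_pN^{1-p/2}\lambda_d^{-p/2}E\|Z_1\|^p,&& p>2,\label{cor-1}\\
E\Delta_N^p&\le C_pN^{1-p/2}\sum_{j=1}^dE|\xi_{1,j}|^p,&& 2<p\le4.\label{cor-2}
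\end{align}
In particular, if $\sup_jE\xi_{1,j}^4<\infty$ and $d=o(N)$, then $\Delta_N\to0$ in probability.
\end{corollary}

By \eqref{cor-1} with $p=3$, the right hand side of \eqref{old} can be replaced with $CN^{-37/80}\lambda_d^{-3/2}E\|Z_1\|^3$. Inequality \eqref{cor-2} is what one would get from $d$ separate applications of Sakhanenko's inequality if the scores were independent. It thus says that for $p\le4$ dependence between the scores costs nothing.

The next theorem shows that these bounds are optimal for every spectrum.

\begin{theorem}\label{lower}
Let $p>2$ and $\lambda_1>\lambda_2>\ldots>0$ with $\sum_j\lambda_j\le1$. There is $N_0=N_0(p)$ with the following property. For $N\ge N_0$, $d\ge1$ and each case below, there is a distribution of $Z_1$ with these eigenvalues such that $P\{\Delta_N\ge\varepsilon\}\ge1/2$ for every construction of the independent Wiener processes:
\begin{enumerate}
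\item[(i)] $E\|Z_1\|^p\le2^p$ and $\varepsilon=\frac14\min(1,N^{1/p-1/2}\lambda_d^{-1/2})$;
\item[(ii)] $\sup_jE|\xi_{1,j}|^p\le2$ and $\varepsilon=\frac14N^{1/p-1/2}d^{1/p}$;
\item[(iii)] $|\xi_{1,j}|=1$ for all $j$ and $\varepsilon=\frac1{24}\min(1,(d/N)^{1/2})$.
\end{enumerate}
In case {\rm(iii)} the distribution does not depend on $N$ or $d$.
\end{theorem}

Cases (i) and (ii) match \eqref{cor-1} and \eqref{cor-2}. Case (iii) exhibits a fixed distribution with bounded scores for which $\Delta_N\to0$ is possible only if $d=o(N)$. With $d=N$ it also shows that \eqref{e:main} fails if $q$ is replaced with any $q'>q$, since the right hand side would be $C_pN^{1-p/2+p/q'}\to0$. In particular, \eqref{cor-2} is false for $p>4$. If $\sup_jE|\xi_{1,j}|^p<\infty$ for some $p>4$, then \eqref{e:main} gives the rate $(d/N)^{1/2-1/p}$. It yields the optimal range of $d$, but we do not claim that the rate itself is optimal under this particular condition.

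Theorem \ref{main} is a special case of an inequality for sums of independent paths. For $y=(y(1),\ldots,y(T))\in(\R^d)^T$ put
\[
|y|_*=\max_{1\le t\le T}\Big|\sum_{s\le t}y(s)\Big|_\infty,\qquad
|y|_V=\sum_{t=1}^T|y(t)|_q .
\]
These are the uniform norm and the total variation of the path with increments $y(t)$.

\begin{theorem}\label{general}
Let $Y_1,\ldots,Y_n$ be independent random elements of $(\R^d)^T$ with $E|Y_i|_V^p<\infty$. There is a centered Gaussian $G$ with the same covariance as $\sum_iY_i$ such that
\[
E\Big|\sum_{i=1}^n(Y_i-EY_i)-G\Big|_*^p\le C_p\sum_{i=1}^nE|Y_i|_V^p .
\]
\end{theorem}

Take $T=n$ and let $Y_i$ vanish except at time $i$. We find that any independent centered vectors $\eta_i\in\R^d$ can be coupled with independent centered Gaussian vectors $\gamma_i$ having the same covariance matrices so that
\begin{equation}\label{sakh}
E\max_{1\le k\le n}\Big|\sum_{i=1}^k(\eta_i-\gamma_i)\Big|_\infty^p\le C_p\sum_{i=1}^nE|\eta_i|_q^p .
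\end{equation}
No condition is placed on the covariance matrices. For $d=1$ this is the inequality of \citet{sakh}, apart from the value of the constant.

\section{\bf Change--point detection}\label{s:cp}

Tests for a change in the mean function, such as that of \citet{berkes}, use estimated scores. Let $\hat\lambda_j$ and $\hat v_j$ be the ordered eigenvalues and orthonormal eigenfunctions of
\[
\hat{\mathfrak c}_N(t,s)=\frac1N\sum_{i=1}^N(X_i(t)-\bar X_N(t))(X_i(s)-\bar X_N(s)),
\]
chosen as measurable functions of $\hat{\mathfrak c}_N$. When $\hat\lambda_d>0$, set
\[
\hat\xi_{i,j}=\hat\lambda_j^{-1/2}\la X_i-\bar X_N,\hat v_j\ra,\qquad
\hat S_{j,N}(x)=N^{-1/2}\sum_{i=1}^{\lfloor Nx\rfloor}\hat\xi_{i,j},
\]
and $\hat\bxi_i=(\hat\xi_{i,1},\ldots,\hat\xi_{i,d})^\top$.

The usual way to handle $\hat S_{j,N}$ is to compare $\hat v_j$ with $v_j$, which requires well separated eigenvalues. Theorem \ref{general} makes this comparison unnecessary. As in permutation tests, we condition on the $\sigma$--field $\mathcal S$ generated by the unordered sample, which fixes the $\hat v_j$.

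\begin{theorem}\label{emp}
Suppose Assumption \ref{as-1} holds and $2<p<4$. There are independent Brownian bridges $B_1,\ldots,B_d$, independent of $\mathcal S$, such that on the event $\{\hat\lambda_d>0\}$ the error
$\hat\Delta_N=\max_{j\le d}\sup_{0\le x\le1}|\hat S_{j,N}(x)-B_j(x)|$ satisfies
\begin{equation}\label{e:emp}
E\big(\hat\Delta_N^p\,\big|\,\mathcal S\big)\le C_pN^{-p/2}\sum_{i=1}^N|\hat\bxi_i|_q^p .
\end{equation}
If $E\|Z_1\|^3<\infty$ and $N\lambda_d^3\to\infty$, then the choice $p=3$ gives $\hat\Delta_N=O_P(N^{-1/6}\lambda_d^{-1/2})$.
\end{theorem}

Apart from $C_p$, the right hand side of \eqref{e:emp} can be computed from the data. Since $\hat S_{j,N}(1)=0$, the test process of \citet{fhks} can be written as
\[
\hat Z_N(u,x)=d^{-1/2}\sum_{j=1}^{\lfloor du\rfloor}\big\{\hat S_{j,N}^2(x)-x(1-x)\big\},\qquad 0\le u,x\le1.
\]
We need a single growth condition.

\begin{assumption}\label{as-3}
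$d=d(N)\to\infty$ and $d/(\lambda_dN^{1/3})\to0$.
\end{assumption}

\begin{theorem}\label{cp}
If Assumptions \ref{as-1}, \ref{as-2} and \ref{as-3} hold and $E\|Z_1\|^3<\infty$, then $\hat Z_N$ converges weakly in $\mathcal D[0,1]^2$ to the centered Gaussian process $\Gamma$ with
\[
E[\Gamma(u,x)\Gamma(v,y)]=2\min(u,v)\,x^2(1-y)^2,\qquad x\le y.
\]
\end{theorem}

Theorem 3.1 of \citet{fhks} reaches this conclusion for distinct eigenvalues and $d\to\infty$ under four growth conditions. The last of them is
\begin{equation}\label{gap}
d^{-1/2}N^{-1/3}\sum_{j=1}^d(\lambda_j\zeta_j)^{-1}\to0,
\end{equation}
where $\zeta_j\le\lambda_j$ is the distance from $\lambda_j$ to the nearest other eigenvalue. Because $\lambda_j\le E\|Z_1\|^2/j$, we have, for some $c>0$,
\[
\sum_{j\le d}(\lambda_j\zeta_j)^{-1}\ge\sum_{j\le d}\lambda_j^{-2}\ge\lambda_d^{-1}\Big(\sum_{j\le d}\lambda_j^{-2}\Big)^{1/2}\ge c\,d^{3/2}/\lambda_d .
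\]
So the growth condition in Assumption \ref{as-3} already follows from \eqref{gap} alone. We do not claim that it is necessary.

\begin{example}
Let $\lambda_j\asymp j^{-\alpha}$, $\alpha>1$, and $E\|Z_1\|^3<\infty$. The bound \eqref{old} tends to zero only if $d=o(N^{1/(80+120\alpha)})$. Corollary \ref{cor} and Theorem \ref{emp} allow $d=o(N^{1/(3\alpha)})$, and Theorem \ref{cp} allows $d=o(N^{1/(3+3\alpha)})$. For the spectrum of Brownian motion the three exponents are $1/320$, $1/6$ and $1/9$.
\end{example}

\begin{example}
Let $\lambda_j\asymp e^{-\alpha j}$, $\alpha>0$, and $E\|Z_1\|^3<\infty$. All three of these results apply to $d\sim c\log N$ if $c<1/(3\alpha)$, whereas \eqref{old} needs $c\le1/(120\alpha)$. If the scores have bounded fourth moments, Corollary \ref{cor} allows any $d=o(N)$ in both examples.
\end{example}

\appendix

\section{\bf Proof of Theorem \ref{general}}\label{s:A}

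Constants $C,c$ depend on $p$ only and may change from line to line. In this appendix $k$ and $k'$ run over the powers of two $1,2,4,\ldots$. Put
\[
r=2p,\qquad\theta=\frac12-\frac1r,\qquad\kappa=\frac1{4pq},
\]
so that $1/q=\theta-1/r$, $3\kappa\le1/r$, $\kappa\le1/q$ and $2\kappa\le\theta$. For a matrix $B$ with columns $b_i$ let
\[
\|B\|_{(r)}=\Big(\sum_i|b_i|^r\Big)^{1/r}.
\]
If $g$ is centered Gaussian with covariance matrix at most the identity, then
\begin{equation}\label{gauss}
E|B^\top g|_r^2\le(E|B^\top g|_r^r)^{2/r}\le C\|B\|_{(r)}^2 .
\end{equation}

The first lemma bounds $|\cdot|_*$ by a maximum of linear forms. Split the indices $1,\ldots,n$ into the groups $F_s=\{i\le n:2^s\le i<2^{s+1}\}$, $s\ge0$. We write $A_{K,s}$ for the submatrix of $A$ with rows in $K$ and columns in $F_s$, and $A_s$ if all rows are kept.

\begin{lemma}\label{tree}
Let $|y_1|_V\ge\ldots\ge|y_n|_V>0$ and $\sum_i|y_i|_V^p=1$. There are a matrix $A$ with $n$ columns and weights $\nu_j>0$ on its rows, $\sum_j\nu_j\le1$, such that
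\begin{equation}\label{dom}
\Big|\sum_ix_iy_i\Big|_*\le C\max_j(Ax)_j,\qquad x\in\R^n,
\end{equation}
and, for all $s$ and all sets of rows $K$,
\begin{equation}\label{her}
\|A_{K,s}\|_{(r)}\le C|K|^{1/p}\,2^{-s/r}\,\nu(K)^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,T\}$ let $y_i(I)=\sum_{t\in I}y_i(t)$. Define a probability measure by
\[
\mathfrak m(I)=\sum_i|y_i|_V^{p-1}\sum_{t\in I}|y_i(t)|_q .
\]
We build a binary tree of intervals with root $\{1,\ldots,T\}$ at depth $0$. In each interval $J$ choose a point $t_J$ such that the parts of $J$ strictly to its left and strictly to its right have mass at most $\mathfrak m(J)/2$ each. These parts, if nonempty, are the children of $J$. Let $\mathcal I_l$ consist of the sets $\{t\in J:t\le t_J\}$ with $J$ at depth $l$. They are disjoint and have mass at most $2^{-l}$. Every initial segment of $\{1,\ldots,T\}$ is a disjoint union of such sets, with at most one from each $\mathcal I_l$.

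The rows of $A$ are indexed by $(l,I,j,\pm)$ with $I\in\mathcal I_l$ and $j\le d$. Such a row has the entries and the weight
\[
\pm2^{l/(16p)}y_i(I)_j\quad(i\le n),\qquad\quad 2^{-l-2}\sum_i|y_i|_V^{p-q}|y_i(I)_j|^q .
\]
Zero rows are deleted. Then \eqref{dom} holds, and the weights at depth $l$ add up to at most $2^{-l-1}$.

Suppose first that all rows in $K$ have the same depth $l$ and the same sign. Let $K_I$ be the set of $j$ that occur in $K$ together with $I$, and put
\[
b_i^2=\sum_I\sum_{j\in K_I}y_i(I)_j^2,\qquad
a_{iI}=|y_i|_V^{-1}\Big(\sum_{j\in K_I}|y_i(I)_j|^q\Big)^{1/q}.
\]
Note that $\sum_Ia_{iI}\le1$. By H\"older's inequality $b_i^2\le|y_i|_V^2\sum_I|K_I|^{2/p}a_{iI}$, so Jensen's inequality gives
\[
b_i^p\le|y_i|_V^p\sum_I|K_I|\,a_{iI}.
\]
For $i\in F_s$ we have $|y_i|_V^p\le2^{-s}$, and hence $b_i^p\le2^{-s}|K|$. Moreover, $\sum_i|y_i|_V^pa_{iI}$ is at most $\mathfrak m(I)\le2^{-l}$, and it is also at most
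$(\sum_i|y_i|_V^pa_{iI}^q)^{1/q}\le(2^{l+2}\nu(K))^{1/q}$.
Taking the geometric mean of these two bounds and using $q>2$, we get
\[
\sum_{i\in F_s}b_i^{2p}\le2^{-s}|K|\sum_ib_i^p\le2\cdot2^{-s}|K|^2\,2^{-l/4}\nu(K)^{1/(2q)} .
\]
Thus \eqref{her} holds for this $K$ with the extra factor $2^{-l/(16p)}$. The general case follows by summing over depths and signs.
\end{proof}

For a vector $\zeta$ with $|\zeta|_\infty\le1$ write $Q(x,y)=\sum_i\zeta_ix_iy_i$ and $Q(x)=Q(x,x)$, and define
\[
\Psi_\zeta(B)=\sup\sum_a\frac{Q(B^\top e_a)^2}{|B^\top e_a|^2},
\]
where the supremum is over all orthonormal bases $(e_a)$ and $0/0=0$. The next lemma is a form of the formula of \citet{fc}.

\begin{lemma}\label{rot}
Let $\sigma$ be a diagonal matrix with entries $\sigma_i\in\{0,1\}$, let $0<\bar\sigma\le1$ and $\zeta_i=\sigma_i-\bar\sigma^2$. For every $B$ there is an orthogonal matrix $O$ with
$\|B(\sigma-\bar\sigma O)\|_\HS^2\le\bar\sigma^{-2}\Psi_\zeta(B)$.
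\end{lemma}

\begin{proof}
Let $\Sigma=\bar\sigma^2BB^\top$, $\Sigma'=B\sigma^2B^\top$ and
$\Lambda=\Sigma^{-1/2}(\Sigma^{1/2}\Sigma'\Sigma^{1/2})^{1/2}\Sigma^{-1/2}$,
with inverses taken on the range of $\Sigma$. This range contains that of $\Sigma'$, so $\Lambda\Sigma\Lambda=\Sigma'$. Hence $B\sigma=\bar\sigma\Lambda BO$ for some orthogonal $O$. Let $(e_a)$ be an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\ell_a\ge0$, and let $z_a=B^\top e_a$. Then $|\sigma z_a|=\bar\sigma\ell_a|z_a|$, and
\[
\|B(\sigma-\bar\sigma O)\|_\HS^2=\sum_a\bar\sigma^2(\ell_a-1)^2|z_a|^2
=\sum_a(|\sigma z_a|-\bar\sigma|z_a|)^2\le\sum_a\frac{Q(z_a)^2}{\bar\sigma^2|z_a|^2}.\qedhere
\]
\end{proof}

Call a random vector $\zeta$ \emph{admissible} if $|\zeta|_\infty\le1$ and $Ee^{\la a,\zeta\ra}\le e^{|a|^2/2}$ for all $a$. The following lemma is the main estimate.

\begin{lemma}\label{chain}
Let $M$ be a power of two and $|F|\le M$. For $k\le M$ let $\cE_k$ be a family of at most $e^{ck}$ subspaces of $\R^F$, each of dimension at most $ck$. Let $\zeta\in\R^F$ be admissible and $t\ge1$. With probability at least $1-e^{-t}/M$, we have $\Psi_\zeta(B)\le Ct^2$ simultaneously for all matrices $B=\sum_{k\le M}B_k$ such that, for each $k$, the rows of $B_k$ lie in one subspace $E_k\in\cE_k$ and
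\[
\|B_k\|_{(r)}\le k^{-\theta}(k/M)^{2\kappa}.
\]
\end{lemma}

\begin{proof}
For all $k$ put $\delta_k=k^{-\theta}\min(k/M,M/k)^\kappa$ and $L_k=(k+\log M)^\theta$. Then
\begin{equation}\label{sum}
2^{\theta/2}\le\delta_k/\delta_{2k}\le2,\qquad\sum_kL_k\delta_k\le C+C(\log M)^\theta M^{-\kappa}\le C .
\end{equation}

\emph{Step 1: one pair of vectors.} For fixed $x,y$ and $u\ge1$,
\begin{equation}\label{pair}
P\{|Q(x,y)|>3u^\theta|x|_r|y|\}\le2e^{-u}.
\end{equation}
Indeed, at most $u$ coordinates satisfy $|x_i|>u^{-1/r}|x|_r$, and by H\"older's inequality they contribute at most $u^\theta|x|_r|y|$. The other coordinates contribute $\la a,\zeta\ra$ with $|a|\le u^{-1/r}|x|_r|y|$, and $P\{|\la a,\zeta\ra|>(2u)^{1/2}|a|\}\le2e^{-u}$.

\emph{Step 2: the good event.} Let $\mathcal Z$ be the set of sums $\sum_{k\le M}u_k$ in which $u_k$ belongs to a member of $\cE_k$ and $|u_k|_r\le\delta_k$. For every $k$, $\mathcal Z$ is covered by $e^{Ck}$ closed $\ell_r$ balls of radius $C\delta_k$. To see this, discard the $u_{k'}$ with $k'>k$, and approximate each remaining $u_{k'}$ to within $\delta_kk'/k$. Since $\delta_{k'}\le\delta_kk/k'$, this takes at most $e^{ck'}(3k^2/k'^2)^{ck'}$ points, and $\sum_{k'\le k}k'(1+\log(k/k'))\le Ck$.

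In each ball choose a point of smallest Euclidean norm. For $z\in\mathcal Z$ let $\pi_k(z)$ be the point chosen in a ball that contains $z$, and let $\pi_{1/2}(z)=0$. Then $\pi_k(z)\to z$ and
\begin{equation}\label{pi}
|\pi_k(z)|\le|z|,\qquad|\pi_k(z)-\pi_{k/2}(z)|_r\le C\delta_k .
\end{equation}

To each $k$ we attach two collections of pairs $(x,y)$. The first consists of the pairs $(\pi_k(z)-\pi_{k/2}(z),\,\pi_k(z)+\pi_{k/2}(z))$, $z\in\mathcal Z$. For the second, if $k\le M$, take every space $E=\sum_{k'\le k}E_{k'}$ with $E_{k'}\in\cE_{k'}$, and let $x$ and $y$ run over $1/4$--nets of the unit balls of $(E,|\cdot|_r)$ and $(E,|\cdot|)$, respectively. As $\dim E\le2ck$, there are at most $e^{Ck}$ pairs in all. Apply \eqref{pair} with $u=C't(k+\log M)$ and $C'$ large. With probability at least $1-e^{-t}/M$,
\[
|Q(x,y)|\le CtL_k|x|_r|y|\quad\text{for all $k$ and all pairs attached to $k$.}
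\]
Fix a $\zeta$ with this property.

For $z\in\mathcal Z$ we have $Q(z)=\sum_kQ(\pi_k(z)-\pi_{k/2}(z),\pi_k(z)+\pi_{k/2}(z))$. By \eqref{sum} and \eqref{pi}, $|Q(z)|\le Ct|z|$. By homogeneity, for arbitrary $u_k\in E_k\in\cE_k$,
\begin{equation}\label{nonlin}
\Big|Q\Big(\sum_ku_k\Big)\Big|\le Ct\,\Big|\sum_ku_k\Big|\,\max_k\frac{|u_k|_r}{\delta_k}.
\end{equation}
Now let $B$ be as in the statement, and let $P_k$ be the orthogonal projection onto $\sum_{k'\le k}E_{k'}$. The bound on the nets extends, with a factor $2$, to all $x,y$ in this space. So $|P_k\diag(\zeta)x|\le CtL_k|x|_r$ for $x\in E_k$. Substituting $x=B_k^\top g$ with $g$ standard normal, and using \eqref{gauss} and \eqref{sum}, we obtain
\begin{equation}\label{lin}
\sum_{k\le M}\|P_k\diag(\zeta)B_k^\top\|_\HS\le Ct\sum_kL_k\delta_k\le Ct .
\end{equation}

\emph{Step 3: summation over a basis.} Fix an orthonormal basis $(e_a)$ and put $z_a=B^\top e_a$. Divide the indices with $Q(z_a)\ne0$ into the groups
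\[
G=\{a:f|z_a|^2<\pm Q(z_a)\le2f|z_a|^2\},\qquad f=2^{-1},2^{-2},\ldots,
\]
one for each $f$ and each sign. Put $\tau_G^2=\sum_{a\in G}|z_a|^2$. The group $G$ contributes at most $4f^2\tau_G^2$ to the sum that defines $\Psi_\zeta(B)$. We claim that
\begin{equation}\label{group}
f\tau_G\le Ctf^\kappa+C\sum_{k\le M}\gamma_{k,G},\qquad
\gamma_{k,G}^2=\sum_{a\in G}|P_k\diag(\zeta)B_k^\top e_a|^2 .
\end{equation}
Since $\sum_G\gamma_{k,G}^2\le\|P_k\diag(\zeta)B_k^\top\|_\HS^2$, the lemma follows from \eqref{group}, Minkowski's inequality over the groups, and \eqref{lin}.

In proving \eqref{group} we may assume that $\tau_G\ge f^{-1/2}$. Let $g=\sum_{a\in G}g_ae_a$ with independent standard normal $g_a$; expectations now refer to $g$ only. Put
\[
u_k=B_k^\top g,\qquad z^{(k)}=\sum_{k'\le k}u_{k'},\qquad z=z^{(M)},\qquad z'=\sum_{k\le fM}u_k,
\]
with $z^{(1/2)}=0$. Then $E|z|^2=\tau_G^2$ and $f\tau_G^2\le|EQ(z)|$. Since $\|B_k\|_\HS\le M^\theta\|B_k\|_{(r)}\le(M/k)^\theta$,
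\[
\sum_{k>fM}(E|u_k|^2)^{1/2}\le Cf^{-\theta}\le C\tau_G .
\]
Consequently $z'$, and $z^{(k)}$ and $z^{(k/2)}$ for $k>fM$, have second moments at most $C\tau_G^2$. We decompose
\[
Q(z)=Q(z')+\sum_{fM<k\le M}Q\big(u_k,z^{(k)}+z^{(k/2)}\big).
\]
By \eqref{nonlin}, \eqref{gauss} and the Cauchy--Schwarz inequality,
\[
E|Q(z')|\le Ct\tau_G\sum_{k\le fM}\|B_k\|_{(r)}/\delta_k\le Ct\tau_Gf^\kappa .
\]
The vector $z^{(k)}+z^{(k/2)}$ lies in the range of $P_k$, and $E|P_k\diag(\zeta)u_k|^2=\gamma_{k,G}^2$. So the $k$th term of the sum has expected absolute value at most $C\tau_G\gamma_{k,G}$. Dividing by $\tau_G$ gives \eqref{group}.
\end{proof}

Given $A$ and $\nu$ from Lemma \ref{tree} and a probability vector $w$ on the rows of $A$, put
\[
h_j(w)=w_j(1+w_j/\nu_j)^\kappa,\qquad H(w)=\diag(h_j(w)).
\]

\begin{lemma}\label{unif}
Let $\zeta\in\R^n$ be admissible and let $\zeta^s$ be its restriction to $F_s$. Then
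\[
R(\zeta)=\sup_w\sum_s\Psi_{\zeta^s}\big(H(w)^{1/2}A_s\big)
\]
satisfies $ER^p(\zeta)\le C$.
\end{lemma}

\begin{proof}
As a supremum of continuous functions, $R$ is measurable. Fix $w$. For $b=0,1,\ldots$, list the rows with $2^{-b-1}<\nu_j\le2^{-b}$ in decreasing order of $w_j$. This list has fewer than $2^{b+1}$ entries. For $m,l\ge0$ let $K_{m,l}$ be the set of rows in positions $2^m,\ldots,2^{m+1}-1$ of the list with $b=m+l$. These sets partition the rows. Put $\omega_{m,l}=2^m\max\{w_j:j\in K_{m,l}\}$, or $0$ if the set is empty. By monotonicity within each list, $\sum_{m,l}\omega_{m,l}\le2$.

We have $|K_{m,l}|\le2^m$ and $\nu(K_{m,l})\le2^{-l}$. For $j\in K_{m,l}$ we have $w_j\le2^{-m}$, so $w_j/\nu_j\le2^{l+1}$ and $h_j\le C\omega_{m,l}2^{-m+\kappa l}$. Give the rows in $K_{m,l}$ the \emph{level} $k=2^{m+\lceil\kappa l\rceil}$. By \eqref{her} and $q>2$,
\begin{equation}\label{piece}
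\|(H^{1/2}A)_{K_{m,l},s}\|_{(r)}\le C\omega_{m,l}^{1/2}2^{-m/q-\kappa l/2}2^{-s/r}\le C\omega_{m,l}^{1/2}k^{-1/q}2^{-s/r}.
\end{equation}

For given $k$ and $l$, at most one $m$ yields the level $k$, and it satisfies $2^m\le k2^{-\kappa l}$. As $w$ varies, $K_{m,l}$ takes at most $(e2^{l+1})^{2^m}$ values. Therefore the set $K(k)$ of rows of level $k$ has at most $\sum_lk2^{-\kappa l}\le ck$ elements, and it takes at most $\exp(\sum_lk2^{-\kappa l}(l+2))\le e^{ck}$ values.

Let $\alpha_k^2$ be the sum of the $\omega_{m,l}$ of level $k$, so that $\sum_k\alpha_k^2\le2$. Fix $s$ and put $M=2^s$. Since $\|\cdot\|_{(r)}^2$ is subadditive over disjoint sets of rows, \eqref{piece} gives
\[
\|(H^{1/2}A)_{K(k),s}\|_{(r)}\le C\alpha_kk^{-\theta}(k/M)^{1/r}=C\alpha_kM^{-\theta}(M/k)^{1/q}.
\]
Write $H^{1/2}A_s=\sum_{k\le M}B_k$, where $B_k$ retains the rows of level $k$ if $k<M$, and $B_M$ retains all rows of level at least $M$. Then
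\[
\|B_k\|_{(r)}\le C\beta_sk^{-\theta}(k/M)^{2\kappa},\qquad
\beta_s=\sum_k\alpha_k\min(k/2^s,2^s/k)^\kappa,
\]
and $\sum_s\beta_s^2\le C$ by Young's convolution inequality.

For $k<M$ let $\cE_k$ consist of the spans of the rows of $A_s$ indexed by the possible sets $K(k)$, and let $\cE_M=\{\R^{F_s}\}$. These families do not depend on $w$. We apply Lemma \ref{chain} for every $s$ and use that $\Psi$ is homogeneous of degree two. With probability at least $1-2e^{-t}$, the sum in the definition of $R(\zeta)$ is at most $Ct^2\sum_s\beta_s^2\le Ct^2$ for all $w$.
\end{proof}

We turn to the couplings. Let $\cW$ be the Wasserstein distance of order $p$ for the norm $|\cdot|_*$. We use its standard properties, see \citet{villani}: it is a metric, $\cW^p$ is convex under mixtures, convolution with a common law does not increase it, and optimal couplings exist and can be chosen measurably in a parameter.

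Regard the elements of $(\R^d)^T$ as column vectors, and let $\cN(\Sigma)$ be the centered normal law with covariance $\Sigma$. For nonrandom $\Sigma$ put
\[
\cD(V,\Sigma\,|\,\cF)=\big\{E\,\cW^p\big(\mathcal L(V|\cF),\cN(\Sigma)\big)\big\}^{1/p}.
\]
This quantity increases with $\cF$, by convexity. It is continuous in $V\in L^p$ and in $\Sigma$. If $\cF\subset\cF'$ and $V$ is $\cF'$--measurable, then
\begin{equation}\label{glue}
\cD(V+V',\Sigma+\Sigma'\,|\,\cF)\le\cD(V,\Sigma\,|\,\cF)+\cD(V',\Sigma'\,|\,\cF').
\end{equation}
This follows by comparing both laws with that of $V+G'$, where $G'\sim\cN(\Sigma')$ is independent of $\cF'$.

\begin{lemma}\label{ito}
Let $\beta=(\beta_1,\ldots,\beta_n)$ be a standard Brownian motion with respect to a filtration $(\cF_t)$. Let $\sigma_i(t)\in\{0,1\}$ be progressively measurable, and let $\bar\sigma(t)\in[1/2,1]$ be nonrandom and measurable. Suppose that $\zeta(t)=(\sigma_i(t)-\bar\sigma^2(t))_{i\le n}$ is admissible for every $t\le1$, and put $v=\int_0^1\bar\sigma^2(t)dt$. For all nonrandom $y_1,\ldots,y_n\in(\R^d)^T$,
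\[
\cD\Big(\sum_iy_i\int_0^1\sigma_i\,d\beta_i,\ v\sum_iy_iy_i^\top\,\Big|\,\cF_0\Big)\le C\Big(\sum_i|y_i|_V^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
After deleting zero terms, reordering and scaling, we may apply Lemma \ref{tree}. For vectors $x$ indexed by the rows of $A$, define the barrier function
\[
\Phi(x)=\min_{u>\max_jx_j}\Big\{u+\frac\kappa{1-\kappa}\sum_j\nu_j(u-x_j)^{1-1/\kappa}\Big\}.
\]
Clearly $\Phi(x)\ge\max_jx_j$ and $\Phi(0)\le2$. The minimizer $u=u(x)$ is smooth, and it is characterized by the condition that the numbers $w_j(x)=\nu_j(u-x_j)^{-1/\kappa}$ add up to one. Differentiation gives $\nabla\Phi=w$ and
\[
\nabla^2\Phi=\diag(a)-\frac{aa^\top}{\sum_ja_j},\qquad a_j=\kappa^{-1}w_j(w_j/\nu_j)^\kappa .
\]
Hence $0\le\nabla^2\Phi\le\kappa^{-1}H(w)$. In particular, $x\mapsto H(w(x))$ is Lipschitz, with a constant that may depend on $\nu$.

Fix an integer $m$, and write $t^-=\lfloor mt\rfloor/m$ and $\sigma(t)=\diag(\sigma_i(t))$. We define orthogonal matrices $O(t)$ and the process
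\[
D(t)=A\int_0^t(\sigma-\bar\sigma O)\,d\beta
\]
successively on the intervals of the grid. Let $O(t)$ be the first member of a fixed dense sequence of orthogonal matrices for which
\begin{equation}\label{choice}
\big\|H(w(D(t^-)))^{1/2}A\big(\sigma(t)-\bar\sigma(t)O(t)\big)\big\|_\HS^2\le4R(\zeta(t))+1 .
\end{equation}
There is such a member, since Lemma \ref{rot} applied to each group of columns $F_s$ provides a block diagonal matrix achieving the bound $4R(\zeta(t))$. By L\'evy's characterization, $\int O\,d\beta$ is an $(\cF_t)$--Brownian motion. So $g=\int_0^1\bar\sigma O\,d\beta$ is $\cN(vI_n)$ and independent of $\cF_0$. In view of \eqref{dom}, it is enough to show that the nonnegative variable $\max_jD_j(1)$ has $L^p$ norm at most $C$ for some $m$.

Let $\rho_j(t)$ be the squared length of the $j$th row of $A(\sigma(t)-\bar\sigma(t)O(t))$, and put
\[
J=\int_0^1\sum_jh_j(w(D(t)))\rho_j(t)\,dt .
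\]
The $\rho_j$ are bounded by a constant depending on $A$ only. By the Burkholder--Davis--Gundy inequality, $E\sup_t|D(t)-D(t^-)|^p=O(m^{1-p/2})$. So for large $m$, replacing $D(t)$ with $D(t^-)$ changes $J$ by at most $1$ in $L^p$. Then \eqref{choice}, Minkowski's inequality and Lemma \ref{unif} give $EJ^p\le C$.

By It\^o's formula,
\[
\max_jD_j(1)\le\Phi(D(1))\le2+\int_0^1\la w(D(t)),dD(t)\ra+\frac J{2\kappa}.
\]
Since $w$ is a probability vector, the stochastic integral has quadratic variation at most $\int_0^1\sum_jw_j\rho_j\,dt\le J$. Another application of the Burkholder--Davis--Gundy inequality completes the proof.
\end{proof}

In the rest of this appendix $Y_1,\ldots,Y_n$ are independent and $L^p=\sum_iE|Y_i|_V^p<\infty$. The $Y_{iu}$, $u\ge1$, are copies of $Y_i$, all mutually independent. By \emph{swapping at stage $m$} we mean interchanging $Y_{iu}$ and $Y_{i,u+2^m}$ with probability $1/2$, independently for all $i\le n$ and $u\le2^m$. This does not change the law of the array.

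\begin{lemma}\label{cov}
We have $E\,\cW^p\big(\cN(\sum_iY_iY_i^\top),\cN(\sum_iEY_iY_i^\top)\big)\le CL^p$.
\end{lemma}

\begin{proof}
Let $\Sigma_m=2^{-m}\sum_i\sum_{u\le2^m}Y_{iu}Y_{iu}^\top$. Swapping at stage $m$ leaves $\Sigma_{m+1}$ unchanged. It turns $\Sigma_m$ into
\[
2^{-m}\sum_i\sum_{u\le2^{m+1}}\sigma_{iu}Y_{iu}Y_{iu}^\top,
\]
where the indicators $\sigma_{iu}$ select one member of each pair. The vector $(\sigma_{iu}-1/2)$ is admissible. Conditionally on the array, apply Lemma \ref{ito} to the vectors $2^{-m/2}Y_{iu}$, with the $\sigma_{iu}$ constant in time and $\cF_0$--measurable, and with $\bar\sigma^2=1/2$. We get
\[
E\,\cW^p(\cN(\Sigma_m),\cN(\Sigma_{m+1}))\le C2^{m(1-p/2)}L^p .
\]
The $p$th roots of these bounds are summable, and $\Sigma_m\to\sum_iEY_iY_i^\top$ almost surely. The triangle inequality and Fatou's lemma give the result.
\end{proof}

\begin{lemma}\label{signs}
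Let $\epsilon_i$ be independent symmetric signs, independent of $\mathcal Y=\sigma(Y_1,\ldots,Y_n)$. Then
$\cD(\sum_i\epsilon_iY_i,\sum_iEY_iY_i^\top\,|\,\mathcal Y)\le CL$.
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of a Brownian motion $\beta$ from $(-1,1)$, and let
\[
U=\beta(\min(\tau,1))=\int_0^1I\{\tau>t\}\,d\beta(t),\qquad v=EU^2 .
\]
We have $P\{\tau>1\}>1/4$. By Hoeffding's lemma, independent copies of $I\{\tau>t\}-P\{\tau>t\}$ form an admissible vector. So Lemma \ref{ito} applies to sums $\sum_iU_iy_i$ with independent copies $U_i$ of $U$.

We next expand a sign in such variables. With independent copies $U_0,U_1,\ldots$ of $U$, define
\[
x_0=0,\qquad\varrho_l=1-|x_l|,\qquad x_{l+1}=x_l+\varrho_lU_l .
\]
This is a martingale with values in $[-1,1]$. With the convention $\operatorname{sign}(0)=1$ we have $\varrho_{l+1}\le\varrho_l(1-\operatorname{sign}(x_l)U_l)$. As $U$ is symmetric and nondegenerate,
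\[
E\varrho_l^p\le E\varrho_l^{1/2}\le b^l,\qquad b=E(1+U)^{1/2}<1 .
\]
Thus $\sum_l\varrho_lU_l$ is a symmetric sign, and $\sum_lvE\varrho_l^2=1$.

Represent the signs in this way, $\epsilon_i=\sum_l\varrho_{il}U_{il}$. Let $V_l=\sum_i\varrho_{il}U_{il}Y_i$, and let $\cF_l$ be generated by $\mathcal Y$ and the $U_{il'}$ with $l'<l$. Apply Lemma \ref{ito} conditionally on $\cF_l$, and then Lemma \ref{cov} to the independent vectors $v^{1/2}\varrho_{il}Y_i$. This gives
\[
\cD\Big(V_l,\ vE\varrho_l^2\sum_iEY_iY_i^\top\,\Big|\,\cF_l\Big)\le Cb^{l/p}L .
\]
It remains to sum over $l$ by means of \eqref{glue}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{general}]
Let $\Sigma$ be the covariance of $\sum_iY_i$. Put
\[
\bar Y_m=2^{-m}\sum_i\sum_{u\le2^m}Y_{iu},\qquad\mathcal G_m=\sigma(\bar Y_m,\bar Y_{m+1},\ldots).
\]
Swapping at stage $m$ leaves $\bar Y_{m+1},\bar Y_{m+2},\ldots$ unchanged. It turns $\bar Y_m-\bar Y_{m+1}$ into
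\[
\sum_i\sum_{u\le2^m}\epsilon_{iu}Y'_{iu},\qquad Y'_{iu}=2^{-m-1}(Y_{iu}-Y_{i,u+2^m}),
\]
with symmetric signs that are independent of each other and of the array. The $Y'_{iu}$ are independent, their second moment matrices add up to $2^{-m-1}\Sigma$, and $\sum_{i,u}E|Y'_{iu}|_V^p\le2^{m(1-p)}L^p$. By Lemma \ref{signs} and the monotonicity of $\cD$ in the $\sigma$--field,
\[
\cD(\bar Y_m-\bar Y_{m+1},\,2^{-m-1}\Sigma\,|\,\mathcal G_{m+1})\le C2^{-m(1-1/p)}L .
\]
The difference $\bar Y_m-\bar Y_{m+1}$ is $\mathcal G_m$--measurable. Applying \eqref{glue} in decreasing order of $m$, we obtain for every $m$
\[
\cW\big(\mathcal L(\bar Y_0-\bar Y_m),\,\cN((1-2^{-m})\Sigma)\big)\le CL .
\]
Now $\bar Y_0$ is distributed as $\sum_iY_i$, and $\bar Y_m\to\sum_iEY_i$ in $p$th mean. Letting $m\to\infty$ and taking an optimal coupling proves the theorem.
\end{proof}

\section{\bf Proofs of Theorems \ref{main} and \ref{lower}}\label{s:B}

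\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply \eqref{sakh} to $\bxi_1,\ldots,\bxi_N$. The resulting $\gamma_i$ are independent standard normal vectors, so there are independent Wiener processes with $W_j(k)=\sum_{i\le k}\gamma_{i,j}$. Put $W_{j,N}(x)=N^{-1/2}W_j(Nx)$ and
\[
\omega_{k,j}=\sup_{0\le t\le1}|W_j(k+t)-W_j(k)| .
\]
It remains to bound $\max_{k<N}\max_{j\le d}\omega_{k,j}$. With $s=\max(p,q)$,
\[
E\max_{k<N}\max_{j\le d}\omega_{k,j}^p\le N(d\,E\omega_{0,1}^s)^{p/s}\le CNd^{p/q}.
\]
On the other hand, $d=E|\bxi_1|^2\le d^{2/p}E|\bxi_1|_q^2$, so that $d^{p/q}\le E|\bxi_1|_q^p$. This proves \eqref{e:main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
We take $Z_1=\sum_j\lambda_j^{1/2}\xi_{1,j}v_j$, with orthonormal $v_j$, and specify the scores.

In cases (i) and (ii) the scores are independent and symmetric. All of them are signs, except for $m$ scores which have absolute value $b$ with probability $1/(Nm)$ and absolute value $a$ otherwise. Here $(Nm)^{1/p}\le b\le(Nm)^{1/2}$, and $a\in[0,1]$ is chosen to make the variance one.

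In case (i) only the $d$th score is exceptional, so $m=1$, and $b=\min(N^{1/2},N^{1/p}\lambda_d^{-1/2})$. Then $(E\|Z_1\|^p)^{1/p}\le1+\lambda_d^{1/2}bN^{-1/p}\le2$. In case (ii) the first $m=d$ scores are exceptional and $b=(Nd)^{1/p}$. Then $E|\xi_{1,j}|^p\le2$.

With probability at least $1-1/e$, one of the $Nm$ exceptional variables $\xi_{i,j}$ has absolute value $b$. The corresponding $Nm$ increments of the processes $N^{1/2}W_{j,N}$ are standard normal. The probability that one of them exceeds $b/2$ in absolute value is at most $2Nm\,e^{-b^2/8}\le1/10$ if $N\ge N_0$. Hence $\Delta_N\ge b/(4N^{1/2})$ with probability at least $1/2$.

In case (iii) let $\xi_{1,j}=\epsilon\,\psi_{j-1}(U)$, where $\psi_0,\psi_1,\ldots$ are the Walsh functions in Paley's order, $U$ is uniform on $[0,1]$, and $\epsilon$ is an independent symmetric sign. Let $D$ be the largest power of two not exceeding $d$. The vector of the first $D$ scores takes values $\pm D^{1/2}o_1,\ldots,\pm D^{1/2}o_D$, where $o_1,\ldots,o_D$ is an orthonormal basis of $\R^D$. In this basis, the coordinates of $(N^{-1/2}\sum_{i\le N}\xi_{i,j})_{j\le D}$ are multiples of $\ell=(D/N)^{1/2}$, while those of $(W_{j,N}(1))_{j\le D}$ are standard normal.

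The normal density satisfies $\sum_{k\in\mathbb Z}\phi(x+k\ell)\le\phi(0)+1/\ell$. So a standard normal variable lies within $\delta=\min(1,\ell)/12$ of $\ell\mathbb Z$ with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ this happens for at most half of the $D$ coordinates. In that event, comparing Euclidean norms gives $D\Delta_N^2\ge D\delta^2/2$. Since $D>d/2$, the claim follows.
\end{proof}

\section{\bf Proofs of the results of Section \ref{s:cp}}\label{s:C}

\begin{proof}[\bf Proof of Theorem \ref{emp}]
We argue conditionally on $\mathcal S$, with $\hat\lambda_d>0$. Then $\hat\bxi_i=N^{1/2}u_{\pi(i)}$, where $\pi$ is a uniform random permutation and $u_1,\ldots,u_N$ are fixed vectors with
\[
\sum_iu_i=0,\qquad\sum_iu_iu_i^\top=I_d .
\]
Put $L=(\sum_i|u_i|_q^p)^{1/p}$. We must show that $E\hat\Delta_N^p\le CL^p$. By H\"older's inequality $d=\sum_i|u_i|^2\le d^{2/p}N^{2/q}L^2$, and so
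\begin{equation}\label{Lbound}
L\ge(d/N)^{1/q}\ge N^{-1/2}.
\end{equation}

Realize $\pi$ through independent uniform variables $U_1,\ldots,U_N$ with $U_{\pi(1)}<\ldots<U_{\pi(N)}$. Let $T=N^6$, and let $Y_i\in(\R^d)^T$ equal $u_i$ at time $\lceil TU_i\rceil$ and zero at all other times. Then $|Y_i|_V=|u_i|_q$. The path with increments $\sum_iY_i$ is
\[
R(x)=\sum_iu_iI\{U_i\le x\},\qquad x\in\{0,1/T,\ldots,1\}.
\]
It has mean zero and covariance $(\min(x,y)-xy)I_d$. By Theorem \ref{general} there is a vector $B$ of independent Brownian bridges with
\[
E\max_{t\le T}|R(t/T)-B(t/T)|_\infty^p\le CL^p .
\]
The conditional law of $B$ does not depend on the sample, so $B$ is independent of $\mathcal S$.

Let $x_0=0$ and $x_k=\lceil TU_{\pi(k)}\rceil/T$. Outside an event of probability at most $N^2/T$, the $x_k$ are distinct, and then $\hat S_{j,N}(x)=R_j(x_{\lfloor Nx\rfloor})$ for all $j$ and $x$. Both sides are always bounded by $N^{1/2}$. The exceptional event therefore contributes at most $2N^{1/2-4/p}\le2L$ to the $L^p$ norm of the error.

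It remains to compare $B_j(x_{\lfloor Nx\rfloor})$ with $B_j(x)$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\delta=\sup_x|x_{\lfloor Nx\rfloor}-x|$ satisfies $E\delta^{2p}\le CN^{-p}$. Since $p<4$, we have $2/q<1/2$, so the H\"older seminorm $M_j$ of $B_j$ of order $2/q$ has finite moments of all orders. As in the proof of Theorem \ref{main}, $E\max_jM_j^{2p}\le Cd^{2p/q}$. The Cauchy--Schwarz inequality and \eqref{Lbound} give
\[
E\big(\delta^{2/q}\max_jM_j\big)^p\le C(d/N)^{p/q}\le CL^p,
\]
which proves \eqref{e:emp}.

Now let $E\|Z_1\|^3<\infty$. The kernels $Z_i(t)Z_i(s)$ have a finite moment of order $3/2$ in $L^2[0,1]^2$. The Marcinkiewicz--Zygmund law of large numbers in Hilbert space and Weyl's inequality yield
\[
|\hat\lambda_d-\lambda_d|\le\|\hat{\mathfrak c}_N-{\mathfrak c}\|_{\HS}=O_P(N^{-1/3}).
\]
If $N\lambda_d^3\to\infty$, it follows that $\hat\lambda_d/\lambda_d\to1$ in probability. By Bessel's inequality, the right hand side of \eqref{e:emp} with $p=3$ is at most
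\[
CN^{-3/2}\hat\lambda_d^{-3/2}\sum_i\|X_i-\bar X_N\|^3=O_P(N^{-1/2}\lambda_d^{-3/2}).
\]
The conditional Markov inequality gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cp}]
Let $B_1,\ldots,B_d$ be the bridges of Theorem \ref{emp} with $p=3$, and put
\[
\Gamma_d(u,x)=d^{-1/2}\sum_{j=1}^{\lfloor du\rfloor}\{B_j^2(x)-x(1-x)\}.
\]
Lemma B.2 of \citet{fhks} states that $\Gamma_d$ converges weakly to $\Gamma$ in $\mathcal D[0,1]^2$ as $d\to\infty$. Assumption \ref{as-3} implies that $N\lambda_d^3\to\infty$, so by Theorem \ref{emp}
\[
d^{1/2}\hat\Delta_N=O_P\big((d/(\lambda_dN^{1/3}))^{1/2}\big)=o_P(1).
\]
Consequently
\[
\sup_{u,x}|\hat Z_N(u,x)-\Gamma_d(u,x)|\le d^{1/2}\hat\Delta_N\Big(\hat\Delta_N+\frac2d\sum_{j=1}^d\sup_x|B_j(x)|\Big)=o_P(1).\qedhere
\]
\end{proof}

\end{document}
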